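\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\ut}{\underline{t}}
\newcommand{\us}{\underline{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}


\begin{document}

\title[Heights and Diameters: A Short Proof]{A Short Proof of Bachman's Theorem on Heights and Diameters of Ternary Inclusion-Exclusion Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachman recently determined the sets of coefficients for a family of ternary inclusion-exclusion polynomials. He deduced that, for each odd prime $p$, every integer $1\le h\le(p+1)/2$ is the height of a cyclotomic polynomial $\Phi_{pqr}$ with $q$ and $r$ arbitrarily large. We give a short, self-contained proof of the full result. Up to sign, each coefficient in this family is a sum of coefficients of a binary polynomial along one short arithmetic progression, and it is enough to count the terms of each sign in such a sum. The argument also weakens Bachman's hypothesis $q>p^2$.
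\end{abstract}

\maketitle

\section{Introduction}
Write the $n$th cyclotomic polynomial as $\Phi_n(x)=\sum_m a_mx^m$, and call
\[ A(n)\coloneqq\max_m|a_m| \]
its height. Which positive integers are heights? Since $A(n)=1$ unless $n$ has at least three distinct odd prime factors, the first place to look is the equation
\begin{equation}\label{height}
A(pqr)=h
\end{equation}
in odd primes $p<q<r$. The results available before 2026 included the following; a fuller history is given in \cite{Ba26}.
\begin{itemize}
\item Bachman \cite{Ba04,Ba06} solved \eqref{height} with any prescribed $p$ for $h=(p+1)/2$ and for $h=1$. Kaplan \cite{Ka} proved that $A(pqr)=1$ whenever $r\equiv\pm1\pmod{pq}$.
\item Kosyak, Moree, Sofos and Zhang \cite{KMSZ} solved \eqref{height} for almost all $h$, and for all $h$ under a conjecture on gaps between primes.
\item Bachman, Bao and Wu \cite{BBW} solved it for at least one of any two consecutive values of $h$.
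\end{itemize}
The question was then settled by Bachman \cite[Theorem 2]{Ba26}.

\begin{theorem}[Bachman]\label{T1}
If $p$ is an odd prime and $h$ is an integer with $1\le h\le(p+1)/2$, then \eqref{height} has solutions in which the primes $q$ and $r$ are arbitrarily large.
\end{theorem}

Behind this statement lies an exact evaluation of the set of coefficients for a family of polynomials \cite[Theorem 3]{Ba26}. Our purpose is to give a simpler proof of that evaluation, which we state in the next section.

\section{Background and Results}
From now on $p,q,r\ge3$ are pairwise coprime integers, prime or not. The \emph{ternary inclusion-exclusion polynomial} \cite{Ba10} of the triple $T=\{p,q,r\}$ is
\[
Q_T(x)\coloneqq\frac{(x^{pqr}-1)(x^p-1)(x^q-1)(x^r-1)}{(x^{pq}-1)(x^{qr}-1)(x^{rp}-1)(x-1)}=\sum_m a_mx^m.
\]
For a triple of primes it equals $\Phi_{pqr}$. We denote its set of coefficients, its height and its diameter by
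\[
\CA_T\coloneqq\{a_m:0\le m\le\deg Q_T\},\quad A(T)\coloneqq\max_m|a_m|,\quad D(T)\coloneqq\max\CA_T-\min\CA_T.
\]
All intervals below are intervals of integers.

Fix $p\ge3$ and $s,t\in[1,p-1]$ with $st\equiv1\pmod p$. Neither $s$ nor $t$ equals $p/2$, since both are prime to $p$. Put
\[ \us\coloneqq\min(s,p-s),\qquad \ut\coloneqq\min(t,p-t). \]
We consider integers $q,r,r'$ such that
\begin{equation}\label{hyp}
r,r'>q>pt,\qquad q\equiv t\pmod p,\qquad rt\equiv-r't\equiv1\pmod{pq}.
\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{hyp}, and let $T=\{p,q,r\}$ and $T'=\{p,q,r'\}$. Then $\CA_{T'}=-\CA_T$, and $\CA_T$ is the interval
\begin{enumerate}[leftmargin=*,label=\emph{(\roman*)}]
\item $[-1,1]$, if $t=1$;
\item $[-\us-1,\us+1]$, if $t>1$ and $\us<\ut$;
\item $[-\us,\us+1]$, if $t>1$, $\us\ge\ut$, and $s,t$ lie on the same side of $p/2$;
\item $[-\us-1,\us]$, if $t>1$, $\us\ge\ut$, and $s,t$ lie on opposite sides of $p/2$.
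\end{enumerate}
In particular, $A(T)=\us+1$ whenever $t>1$.
\end{theorem}

This is \cite[Theorem 3]{Ba26}, with the hypothesis $q>p^2$ made there replaced by the weaker $q>pt$.

\begin{example}\label{Ex}
The primes $p=5$, $q=23$, $r=307$ satisfy \eqref{hyp} with $t=3$ and $s=2$, although $q<p^2$. By (iv), the coefficients of $\Phi_{5\cdot23\cdot307}$ form the set $[-3,2]$.
\end{example}

As in \cite{Ba26}, the theorem has the following consequence, which contains Theorem~\ref{T1} as the case of prime $p$.

\begin{corollary}\label{C}
Let $p\ge3$. Suppose that $h=1$, or that $2\le h\le(p+1)/2$ and $\gcd(h-1,p)=1$. Then there are arbitrarily large primes $q$ and $r$ for which $A(T)=h$ and $D(T)\in\{2h-1,2h\}$.
\end{corollary}

Bachman also derives from the theorem several results on the values taken by the diameter \cite[Corollaries 6--8]{Ba26}. Those deductions are unchanged, and we do not repeat them.

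The only earlier proof of the theorem known to us is the one in \cite{Ba26}. It expresses $a_m$ through the integers, in four intervals, that are nonnegative combinations of $qr$, $pr$ and $pq$. Lemmas from \cite{Ba10} reduce the search for extreme coefficients to three configurations, and the four intervals are then analysed in each configuration.

We start instead from Kaplan's formula \cite{Ka}, which expresses $a_m$ through the coefficients of a binary polynomial. Following Zhao and Zhang \cite{ZZ}, we view it as a truncation of a sum whose total is zero. When $r\equiv\pm1\pmod{pq}$ this sum is supported on two runs of consecutive integers, and that is how they reprove Kaplan's flatness theorem \cite[Theorem 2.6]{ZZ}; our proof of (i) is essentially theirs. The observation added here is that under \eqref{hyp} the two runs become two progressions of difference $t$, one lying entirely before the other. A single count then bounds the coefficients, and a single explicit progression shows that the bounds are exact.

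Section 3 deduces the corollary. Section 4 proves the two known facts that we need, and Section 5 proves Theorem~\ref{T2}.

\section{Proof of the Corollary}
If $h=1$, take $s=t=1$. Otherwise take $s=p-h+1$ and let $t\in[1,p-1]$ be its inverse modulo $p$. Then $s>p/2$, so $t>1$ and $\us=h-1$. Dirichlet's theorem gives arbitrarily large primes $q>pt$ with $q\equiv t\pmod p$. As $t$ is prime to $pq$, it also gives arbitrarily large primes $r>q$ with $rt\equiv1\pmod{pq}$. Now apply Theorem~\ref{T2}. \qed

\section{Preliminaries}
In this section we assume only that $p<q$, and $s\in[1,p-1]$ denotes the inverse of $q$ modulo $p$. We write $\la n\ra_d$ for the remainder of $n$ in $[0,d-1]$ on division by $d$. We have
\[
Q_T(x)=\frac{B(x^r)}{B(x)},\qquad\text{where}\quad
B(x)\coloneqq\frac{(1-x^{pq})(1-x)}{(1-x^p)(1-x^q)}=\sum_kb_kx^k.
\]
(The quotient is a polynomial because the roots of $B$ are simple and are permuted by $\zeta\mapsto\zeta^r$.) Both $a_m$ and $b_k$ are extended by zero to all integer indices. In order to treat the coefficients $+1$ and $-1$ together, put
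\[ s_0\coloneqq s,\qquad s_1\coloneqq p-s. \]
The first lemma is a form of the classical description of binary cyclotomic coefficients; see, for instance, Lam and Leung \cite{LL}.

\begin{lemma}\label{Lb}
Each $b_k$, and indeed each sum of consecutive $b_k$, is $0$ or $\pm1$, and $b_k=0$ unless $0\le k<(p-1)q$. For $e\in\{0,1\}$, we have $b_k=(-1)^e$ if and only if
\begin{equation}\label{b}
j<s_e\quad\text{and}\quad 0\le k-jq<(p-s_e)q\qquad\bigl[j=\la(k-e)s\ra_p\bigr].
\end{equation}
\end{lemma}

\begin{proof}
We have
\[ B(x)=\sum_{j=0}^{p-1}x^{jq}(1-x)(1+x^p+x^{2p}+\cdots). \]
The numbers $jq$ are distinct modulo $p$, so all coefficients of $B(x)/(1-x)$ are $0$ or $1$. This gives the first claim.

The $j$th summand contains the term $(-1)^ex^k$ exactly when $k\ge jq$ and $k-jq\equiv e\pmod p$. The congruence says that $j=j_e\coloneqq\la(k-e)s\ra_p$. Hence $b_k=(-1)^e$ if and only if
\[ j_eq\le k<j_{1-e}\,q, \]
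which gives the second claim. Finally, $j_{1-e}=\la j_e-s_e\ra_p$. This exceeds $j_e$ exactly when $j_e<s_e$, and it then equals $j_e+p-s_e$. We obtain \eqref{b}.
\end{proof}

Next, we expand
\[ \frac1{B(x)}=\frac{(1+x+\dots+x^{p-1})(1-x^q)}{1-x^{pq}}=\sum_{i\ge0}c_ix^i, \]
where, for every $i\in\Z$,
\[
c_i\coloneqq\begin{cases}
1,&\text{if }0\le\la i\ra_{pq}<p,\\
-1,&\text{if }q\le\la i\ra_{pq}<q+p,\\
0,&\text{otherwise.}
\end{cases}
\]
Multiplication by $B(x^r)$ gives Kaplan's formula \cite[Lemma 1]{Ka}:
\begin{equation}\label{kap}
a_m=S(m,\lfloor m/r\rfloor),\qquad\text{where}\quad S(m,K)\coloneqq\sum_{k\le K}b_kc_{m-kr}.
\end{equation}
The second lemma is the version for sets of coefficients of what Zhao and Zhang prove for heights in \cite[Lemmas 2.2, 2.3 and Theorem 2.5]{ZZ}. Its last assertion goes back to \cite{Ka} and \cite{Ba10}.

\begin{lemma}\label{LS}
Let $r\ge p+q$. Then $\sum_kb_kc_{m-kr}=0$ for every $m$, and
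\begin{equation}\label{set}
[-1,1]\subseteq\CA_T=\{S(m,K):m,K\in\Z\}.
\end{equation}
If also $r'\ge p+q$ and $r'\equiv-r\pmod{pq}$, then $\CA_{\{p,q,r'\}}=-\CA_T$.
\end{lemma}

\begin{proof}
The terms $b_kc_{m-kr}$ depend on $m$ only modulo $pq$. For large $m$ their complete sum is $a_m=0$, so it vanishes for all $m$.

By \eqref{kap}, every coefficient is of the form $S(m,K)$, and $a_0=1$, $a_p=0$, $a_q=-1$. Conversely, suppose that $S(m,K)\ne0$. Dropping zero terms from the end of the sum, we may assume that $c_{m-Kr}\ne0$. After changing $m$ by a multiple of $pq$, we then have $0\le m-Kr<p+q\le r$. Thus $K=\lfloor m/r\rfloor$ and $S(m,K)=a_m$. This proves \eqref{set}.

Finally, $c_i=-c_{p+q-1-i}$ for all $i$, whence $c_{m-kr'}=-c_{(p+q-1-m)-kr}$. The last assertion now follows from \eqref{set}.
\end{proof}

\section{Proof of Theorem~\ref{T2}}
\subsection{Preparation and Reductions}
Assume \eqref{hyp}. Both $rt$ and $r't$ are at least $pq-1$, and $pq-1\ge tq+q-1\ge t(q+p)$. Hence $r,r'\ge p+q$. Also $r'\equiv-r\pmod{pq}$, so Lemma~\ref{LS} applies and gives $\CA_{T'}=-\CA_T$.

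For $0\le n<pq$, define a progression $P_n$ and the corresponding \emph{block} $W_n$ of coefficients of $B$ by
\[
P_n\coloneqq\{n-it:0\le i<p\},\qquad W_n\coloneqq(b_{n-(p-1)t},\dots,b_{n-t},b_n).
\]
Since $q>pt$, these progressions are short:
\begin{equation}\label{short}
P_n\subseteq(n-q,n].
\end{equation}
For $u\in\{t,p-t\}$, let $\CS_u$ be the set of all partial sums, the empty sum included, of the $2p$-term sequences
\begin{equation}\label{pair}
(W_n,\,-W_{n+(p-u)q})\qquad[0\le n<uq].
\end{equation}

\begin{lemma}\label{LR}
We have $\CA_T=\CS_t\cup(-\CS_{p-t})$. Each element of $\CS_u$ is a sum of consecutive terms of a single block $W_N$, with $N<uq$ or $N\ge(p-u)q$.
\end{lemma}

\begin{proof}
Given $m$, put $n=\la mt\ra_{pq}$ and $n'=\la n-tq\ra_{pq}$. As $m$ varies, $n$ takes every value in $[0,pq)$. Since $rt\equiv1\pmod{pq}$, we have, modulo $pq$,
\[
m-kr\equiv i\iff k\equiv n-it,\qquad m-kr\equiv q+i\iff k\equiv n'-it.
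\]
So $c_{m-kr}$ is $1$ for $k\in P_n+pq\Z$, is $-1$ for $k\in P_{n'}+pq\Z$, and is $0$ otherwise. By \eqref{short}, the translates of $P_n$ and $P_{n'}$ by nonzero multiples of $pq$ miss $[0,(p-1)q)$, so $b_k=0$ on them. Moreover, $|n-n'|\ge q$, so one of $P_n$, $P_{n'}$ lies entirely before the other. Therefore, apart from zero terms, the sequence $(b_kc_{m-kr})_{k\in\Z}$ is
\begin{align*}
(W_n,\,-W_{n+(p-t)q}),&\qquad\text{if }0\le n<tq,\\
(-W_{n'},\,W_{n'+tq}),&\qquad\text{if }tq\le n<pq,\text{ that is, }0\le n'<(p-t)q.
\end{align*}
These are the sequences \eqref{pair} for $u=t$ and the negatives of those for $u=p-t$. The first claim follows from \eqref{set}.

Lemma~\ref{LS} also shows that each sequence \eqref{pair} has sum zero. Each of its partial sums is therefore the sum of an initial segment of $W_n$ or of a final segment of $W_{n+(p-u)q}$.
\end{proof}

\subsection{Evaluation of $\CS_u$}
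For $e\in\{0,1\}$, put $\mu_e\coloneqq\min(s_e,\,p-s_e+1)$.

\begin{lemma}\label{LE}
If $t>1$ and $u\in\{t,p-t\}$, then $\CS_u=[-\mu_1,\mu_0]\cap[-u,u]$.
\end{lemma}

\begin{proof}
Fix $e\in\{0,1\}$. Take a block $W_N$ as in Lemma~\ref{LR} and put $l=\lfloor N/q\rfloor$, so that $\min(l+1,p-l)\le u$. By \eqref{short}, every $k\in P_N$ satisfies $(l-1)q<k<(l+1)q$. If $b_k=(-1)^e$, then \eqref{b} forces $j<s_e$ and $j\le l\le j+p-s_e$, so that
\[ \max(0,\,l-p+s_e)\le j\le\min(l,\,s_e-1). \]
The elements of $P_N$ are distinct modulo $p$, so they have distinct values of $j$. Hence the number of terms of $W_N$ equal to $(-1)^e$ is at most
\[ \min(l+1,\;p-l,\;s_e,\;p-s_e+1)\le\min(u,\mu_e). \]
By Lemma~\ref{LR}, this proves that $\CS_u\subseteq[-\mu_1,\mu_0]\cap[-u,u]$.

For the reverse inclusion, take any $0\le l<\min(u,\mu_e)$ and consider
\[ k_j\coloneqq e+l(q-t)+jt\qquad[0\le j<p]. \]
These numbers form the progression $P_n$ with $n=k_{p-1}$, and $0\le n\le lq+pt<uq$. Since $p\mid q-t$, we have $\la(k_j-e)s\ra_p=j$. If $j\le l$, then $j<s_e$ and
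\[ 0\le k_j-jq=(l-j)(q-t)+e\le(p-s_e)(q-t)+e<(p-s_e)q, \]
where we used $l\le p-s_e$ and $t>1\ge e$. By \eqref{b}, the first $l+1$ terms of $W_n$ all equal $(-1)^e$, and so $(-1)^e(l+1)\in\CS_u$. Since also $0\in\CS_u$, the proof is complete.
\end{proof}

In Example~\ref{Ex}, for instance, the choice $e=1$, $l=2$ gives $b_{41}+b_{44}+b_{47}=-3$. This is the coefficient $a_m$ with $m=47\cdot307+2$.

\subsection{Completion}
If $t=1$, then each block consists of consecutive coefficients of $B$. Lemmas~\ref{Lb} and~\ref{LR} give $\CA_T\subseteq[-1,1]$, and (i) follows from \eqref{set}.

Now let $t>1$ and put $J=[-\mu_1,\mu_0]$. By the definition of $\mu_e$,
\begin{equation}\label{J}
J=\begin{cases}
[-\us,\us+1],&\text{if }s>p/2,\\
[-\us-1,\us],&\text{if }s<p/2,
\end{cases}
\end{equation}
and Lemmas~\ref{LR} and~\ref{LE} give
\begin{equation}\label{final}
\CA_T=\bigl(J\cap[-t,t]\bigr)\cup\bigl((-J)\cap[t-p,p-t]\bigr).
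\end{equation}
If $\us<\ut$, then $t$ and $p-t$ are both at least $\us+1$. Hence $\CA_T=J\cup(-J)$, which is (ii).

If $\us\ge\ut$, then the smaller of $t$ and $p-t$ contributes to \eqref{final} only a subset of $[-\us,\us]=J\cap(-J)$. The larger exceeds $p/2$, and so is at least $\us+1$. Hence $\CA_T=J$ if $t>p/2$, and $\CA_T=-J$ if $t<p/2$. In view of \eqref{J}, this is (iii) and (iv). \qed

\end{document}
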